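\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{mathpazo,amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bO}{\mathbf{\Omega}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\hat{\mathbf{z}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Sharp Uncertainty Relations for the Moments\\ and Entropies of $N$ Continuous Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
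\maketitle

\begin{abstract}
For any state of $N$ continuous variables with finite second moments, we show that a single pure Gaussian state is at most as uncertain in three respects at once: its covariance matrix, the Shannon entropy of every set of commuting quadratures, and the output entropy of every Gaussian channel. Finding the sharp bound of an increasing function of these quantities thus becomes a finite-dimensional problem. General results of this kind were known for second moments alone and for second moments combined with one entropy. We obtain the entropic inequality for equally spaced quadratures conjectured by Kechrimparis and Weigert, the multi-partite entanglement of formation of all Gaussian states, and a sharp bound on $N$-party entanglement in terms of two variances. The uncertainty region in the space of moments and entropies is shown to be convex, with the pure Gaussian states as its extreme points.
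\end{abstract}

\section{Introduction}

A preparational uncertainty relation says that certain measures of spread cannot all be small in one quantum state. For position and momentum, the oldest such measures are variances \cite{early}. Hirschman proposed Shannon entropies instead, and the sharp bound $h(\hat q)+h(\hat p)\geq\ln(\pi e)$, in units with $\hbar=1$, is due to Beckner and to Bia{\l}ynicki-Birula and Mycielski \cite{BBM}. In a composite system, the von Neumann entropies of the subsystems provide a third kind of measure. For pure states they quantify entanglement.

Kechrimparis and Weigert \cite{KW16} gave a common treatment of all smooth functions of the second moments of $N$ continuous variables, based on Jackiw's variational method \cite{jackiw}. If the gradient of the function is a positive definite matrix, their \emph{consistency conditions} single out the extrema among the squeezed number states. They also described the convex \emph{uncertainty region} formed by the admissible moments. Restricted to product states, their method produces entanglement criteria of the type found in \cite{duan}; the moments of separable states are characterised in \cite{WW}.

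Adding a single entropy makes the problem much harder. Gaussian states were shown to minimise the Wehrl entropy \cite{lieb}, the entanglement at fixed Einstein-Podolsky-Rosen (EPR) variance \cite{giedke}, and the output entropy of phase-insensitive channels \cite{GHG}. Following Adesso's solution for two modes \cite{adesso}, Gao and Adesso \cite{GA} recently proved that the sum of a non-negative quadratic form and the entanglement entropy across \emph{one} cut is minimised by pure Gaussian states, for any number of modes. They have also treated the R\'enyi entropies of one cut or one channel \cite{GA2}. The optimal Gaussian state depends on the cut or channel, so these bounds generally cease to be sharp when they are added.

Less is known about \emph{several} entropies. Kechrimparis and Weigert conjectured a sharp bound on the sum of the entropies of any number of equally spaced quadratures \cite{KW18}. Four quadratures of one variable have just been dealt with \cite{four}, but to our knowledge the general conjecture has remained open. Quantum Brascamp-Lieb inequalities \cite{BL} do involve many entropies. They compare them with the entropy of the whole state, however, and become tight at infinite temperature rather than for pure states. The multi-partite entanglement of formation \cite{szalay}, which is built from a sum of subsystem entropies, has been studied for Gaussian states under the restriction to Gaussian decompositions \cite{onoe}.

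This paper removes the restriction on the number of entropies. Its main result is that \emph{for every state with finite second moments there is one pure Gaussian state whose covariance matrix, quadrature entropies and output entropies under all Gaussian channels are simultaneously no larger than those of the given state}. We will (i) extend the consistency conditions of \cite{KW16} to functionals containing any number of entropies and prove that every solution is a \emph{global} minimum, (ii) derive new sharp inequalities, including the one conjectured in \cite{KW18}, and (iii) determine the uncertainty region in the joint space of moments and entropies.

Our method is again variational, but we vary the state by performing a weak measurement on it. This step resembles Eldan's stochastic localisation of probability measures \cite{eldan}. Second variations of entropies also enter the proof in \cite{GA}, where they are compared by means of an interpolation estimate. Here they are controlled by an elementary inequality which is linear in the second moments and can be summed over any number of channels. We do not use the results of \cite{adesso,GA,GA2}.

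The main result is derived in Section~\ref{sec:bounds} and applied to specific functionals in Section~\ref{sec:ineq}. Section~\ref{sec:region} describes the uncertainty region, and Section~\ref{sec:concl} sums up.

\section{Lower Bounds of Functionals with Entropies}\label{sec:bounds}

\subsection{Uncertainty Functionals and Their Minima}\label{sec:func}

We collect the canonical operators in the vector $\bz=(\hat q_1,\hat p_1,\ldots,\hat q_N,\hat p_N)^\top$, with $[\hat z_\mu,\hat z_\nu]=i\Omega_{\mu\nu}$. Their real linear combinations are called \emph{quadratures}. Throughout, a \emph{state} is a density operator $\rho$ with finite second moments. Its covariance matrix $\bC(\rho)$ has the elements $\frac12\av{\hat z_\mu\hat z_\nu+\hat z_\nu\hat z_\mu}-\av{\hat z_\mu}\av{\hat z_\nu}$, and the state is \emph{centred} if $\av{\bz}=0$.

Any real symmetric matrix of order $2N$ splits into two parts,
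\begin{equation}
\bM=\bM_++\bM_-\,,\qquad \bM_\pm=\tfrac12\left(\bM\pm\bO^\top\bM\,\bO\right),
\end{equation}
which commute and anticommute with $\bO$, respectively. One has $\Tr(\bM_+\bM'_-)=0$ and, in particular, $\Tr\bM_-=0$. Orthogonal symplectic transformations preserve the splitting. The covariance matrices of pure Gaussian states form the closed set
\begin{equation}
\cG=\left\{\tfrac12\mathbf{\Sigma}\mathbf{\Sigma}^\top:\mathbf{\Sigma}\text{ symplectic}\right\}=\left\{\tfrac12e^{\bY}:\bY=\bY_-\right\}.
\end{equation}
A matrix $\bG\in\cG$ will also stand for the associated centred state $\ket{\bG}$.

Two kinds of entropy will appear. First, up to a translation of its output, every Gaussian channel can be written as
\begin{equation}\label{dilation}
\Phi(\rho)=\Tr_B\,\hat U\left(\rho\otimes\ket0\bra0\right)\hat U^\dagger ,
\end{equation}
where $\ket0$ is the vacuum of finitely many auxiliary modes, $\hat U$ is metaplectic, and the modes are divided into an output $A$ and a remainder $B$ \cite{caruso}. Reductions to subsystems are special cases. The von Neumann entropy $S_\Phi(\rho)=S(\Phi(\rho))$ is non-negative, concave and lower semicontinuous \cite{wehrl}. It is invariant under phase-space translations and bounded by a multiple of $1+\Tr\bC(\rho)$. On $\cG$ it is the continuous function $\sum_ig(\nu_i)$, where the $\nu_i\geq1/2$ are the symplectic eigenvalues of the output covariance matrix and
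\begin{equation}
g(\nu)=\left(\nu+\tfrac12\right)\ln\left(\nu+\tfrac12\right)-\left(\nu-\tfrac12\right)\ln\left(\nu-\tfrac12\right).
\end{equation}
Second, a real $k\times2N$ matrix $\bP$ of rank $k$ with $\bP\bO\bP^\top=0$ defines $k$ commuting quadratures $\bP\bz$. We write $h_{\bP}(\rho)$ for the Shannon entropy of their joint probability density, so that
\begin{equation}\label{hG}
h_{\bP}(\bG)=\tfrac12\ln\det\left(2\pi e\,\bP\bG\bP^\top\right).
\end{equation}

The Shannon entropies will be recovered as limits in Section~\ref{sec:one}. Until then we study the functional
\begin{equation}\label{J}
J(\rho)=\Tr\left(\bF\,\bC(\rho)\right)+\sum_{j=1}^m w_jS_j(\rho)\,,\qquad \bF\geq0\,,\quad w_j\geq0\,,
\end{equation}
where $S_j=S_{\Phi_j}$ for arbitrary Gaussian channels $\Phi_1,\ldots,\Phi_m$. Since $J$ is concave, a lower bound for pure states holds for all states.

If $\bF>0$, the minimum of $J$ over pure states is attained. To see this, take a minimising sequence of centred unit vectors. Their mean excitation numbers are bounded, and the number operator has compact resolvent, so a subsequence converges in norm. The entropies and the expectation value $\av{\bz^\top\bF\bz}$ are lower semicontinuous, and $\Tr(\bF\bC)\leq\av{\bz^\top\bF\bz}$ holds in every state. Hence the limit is a minimiser. We may centre it by a translation.

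\subsection{Consistency Conditions}\label{sec:cc}

Let us find out when the restriction of $J$ to $\cG$ is stationary at a point $\bG$. By absorbing a symplectic transformation into $\bF$ and into the channels, we arrange that $\bG=\bI/2$ is the vacuum.

Consider one channel \eqref{dilation}. Local Gaussian unitaries on $A$ and $B$ bring the pure Gaussian state $\hat U\ket{0,0}$ to a product of vacua and of two-mode squeezed states, each of which pairs a mode of $A$ with a mode of $B$ \cite{botero}. These unitaries do not change $S_\Phi$, and we absorb them into $\hat U$. For a pair with squeezing $r>0$ we define $y>0$ by $e^{-y}=\tanh r$. Then
\begin{equation}\label{ry}
\sinh2r=\frac1{\sinh y}\,,\qquad \cosh2r=\frac{\cosh y}{\sinh y}\,,\qquad \nu=\tfrac12\cosh2r\,,\qquad g'(\nu)=2y\,.
\end{equation}

From now on we identify the input and auxiliary quadratures with their images under $\hat U(\cdot)\hat U^\dagger$. The operator
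\begin{equation}\label{K}
\hat K=\sum_{\text{pairs}}y\left(\hat q_A^2+\hat p_A^2\right)
\end{equation}
is a quadratic form in these quadratures. Denote its symmetric matrix by $\tilde\bK$, and the block which refers to the input by $\bK$.

Along the curve $e^{t\bY}/2$ in $\cG$, the output covariance matrix $\bV(t)$ is analytic. Its symplectic eigenvalues are the positive eigenvalues of the Hermitian matrix $i\bV^{1/2}\bO\bV^{1/2}$ and can be chosen analytic as well \cite{kato}. A branch with $\nu(0)=1/2$ is at its smallest possible value, so it contributes only $O(t^2\ln|t|)$ to the entropy. For a group of branches with a common value $\nu(0)>1/2$, first-order perturbation theory gives $\sum\dot\nu=\frac12\sum(\dot V_{qq}+\dot V_{pp})$, summed over the corresponding modes of $A$. Using \eqref{ry}, we find
\begin{equation}
\frac{d}{dt}S_\Phi\!\left(\tfrac12e^{t\bY}\right)\Big|_{t=0}=\frac{d}{dt}\av{\hat K}\Big|_{t=0}=\tfrac12\Tr(\bK\bY)\,.
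\end{equation}
Thus $J$ is stationary on $\cG$ at the vacuum if and only if the \emph{consistency conditions}
\begin{equation}\label{CC}
\Big(\bF+\sum_{j=1}^m w_j\bK_j\Big)_-=0
\end{equation}
hold. In the original coordinates they read $\bM\bG\bO=\bO\bG\bM$, with $\bM=\bF+\sum_jw_j\bK_j(\bG)$. If all $w_j$ vanish, they are the conditions of \cite{KW16} for oscillators in their ground states. For $\bF>0$ a solution always exists, because $J$ is continuous on $\cG$ and has compact sublevel sets there.

We will need $\bK_-$ explicitly. For each pair, and for each of the two choices $(\hat a,\hat b)=(\hat q_A,\hat q_B)$ and $(\hat a,\hat b)=(\hat p_A,-\hat p_B)$, introduce the EPR-type operators
\begin{equation}\label{xieta}
\hat\xi=\frac{e^{r}}{\sqrt2}\,(\hat a-\hat b)\,,\qquad \hat\eta=\frac{e^{-r}}{\sqrt2}\,(\hat a+\hat b)\,.
\end{equation}
If the two choices are labelled by $q$ and $p$, then $(\hat\xi_q,\hat\eta_p)$ and $(\hat\eta_q,\hat\xi_p)$ are canonical pairs. Together with the quadratures of the unpaired modes, the operators \eqref{xieta} form a canonical system whose vacuum is $\hat U\ket{0,0}$. The input and auxiliary quadratures have the same vacuum. \emph{The two systems are therefore related by an orthogonal symplectic matrix.} The contribution of one pair to $\hat K$ is
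\begin{equation}
\frac y2\sum_{q,p}\left[\cosh2r\,(\hat\xi^2+\hat\eta^2)+2\hat\xi\hat\eta+\sinh2r\,(\hat\eta^2-\hat\xi^2)\right].
\end{equation}
Under a quarter rotation of both canonical pairs, the first two sums are invariant and the third changes sign. The third sum thus gives $\tilde\bK_-$.

Now let $\ket\psi$ be any centred pure state with covariance matrix $\bC$, and put
\begin{equation}
\bD=\bC-\tfrac12\bI\,,\qquad \ket\Psi=\hat U\ket{\psi,0}\,,\qquad \chi(x)=\frac{x}{\sinh x}\,,\quad\chi(0)=1\,.
\end{equation}
Since $\tilde\bK_-$ is traceless, we have $\Tr[\tilde\bK_-(\bC\oplus\bI/2)]=\Tr(\bK_-\bD)$. This gives
\begin{equation}\label{KD}
2\Tr(\bK_-\bD)=\sum_{\text{pairs}}\ \sum_{q,p}\chi(y)\,\bra\Psi\hat\eta^2-\hat\xi^2\ket\Psi\,.
\end{equation}

\subsection{Variation by a Weak Measurement}\label{sec:weak}

Fix a quadrature $\hat R=\br^\top\bz$ and a small number $\varepsilon$. The operators $(\cos\varepsilon\hat R\pm\sin\varepsilon\hat R)/\sqrt2$ describe a measurement with two outcomes. Applied to the centred state $\psi$, it produces the states $\psi_\pm$ with probabilities $\omega_\pm$, where
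\begin{equation}
\psi_\pm=\frac{u\pm v}{\sqrt{2\omega_\pm}}\,,\qquad u=\cos(\varepsilon\hat R)\,\psi\,,\qquad v=\sin(\varepsilon\hat R)\,\psi\,,
\end{equation}
and $2\omega_\pm=1\pm\av{\sin2\varepsilon\hat R}=1+o(\varepsilon)$. The vectors $u\pm iv=e^{\pm i\varepsilon\hat R}\psi$ are translates of $\psi$ by $\mp\varepsilon\bO\br$. In particular, the states $\psi_\pm$ have finite second moments. As $\varepsilon\to0$, we have $u\to\psi$, $\hat z_\mu u\to\hat z_\mu\psi$ and $v/\varepsilon\to\hat R\psi$ in norm.

We begin with the second moments. The mixture of the states $\psi_\pm$ equals the even mixture of the two translates. It is centred and has the covariance matrix $\bC+\varepsilon^2\bO\br\br^\top\bO^\top$. The first moments of $\psi_\pm$ are $\pm\re\bra u\bz\ket v/\omega_\pm=\pm2\varepsilon\,\bC\br+o(\varepsilon)$. Subtracting their contribution leaves
\begin{equation}\label{dC}
\sum_\pm\omega_\pm\bC(\psi_\pm)=\bC+\varepsilon^2\left(\bO\br\br^\top\bO^\top-4\,\bC\br\br^\top\bC\right)+o(\varepsilon^2)\,.
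\end{equation}

The entropy requires more care, since it need not be twice differentiable. We will compare the vectors $u\pm v$ directly with the translates $u\pm iv$, whose entropies are known.

Regard a vector of the system $AB$ as a Hilbert-Schmidt matrix $X$, with reduced operator $XX^\dagger$ on $A$, and put $E(X)=-\Tr(XX^\dagger\ln XX^\dagger)$. Let $X=\sum_ns_n\ket{n,n}$ be a Schmidt decomposition with all $s_n>0$, and let $v_{ln}=\av{l,n|v}$ for any vector $v$. For $t>0$ we define
\begin{equation}
\theta_t(X,v)=\Tr\left[\left(vX^\dagger(XX^\dagger+t)^{-1}\right)^2\right]=\sum_{l,n}\frac{s_ls_n\,v_{ln}v_{nl}}{(s_l^2+t)(s_n^2+t)}\,.
\end{equation}
Its integral is a complex quadratic form in $v$,
\begin{equation}\label{Q}
Q_X(v)=\int_0^\infty\theta_t(X,v)\,dt=\sum_{l,n}\chi\!\left(\ln\frac{s_l}{s_n}\right)v_{ln}v_{nl}\,.
\end{equation}
The bound $\chi\leq1$, the identity $\int_0^\delta s^2(s^2+t)^{-2}dt=(1+s^2/\delta)^{-1}$ and the Cauchy-Schwarz inequality imply
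\begin{gather}
\int_0^\infty|\theta_t|\,dt\leq\|v\|^2\,,\qquad \int_T^\infty|\theta_t|\,dt\leq\frac{\|v\|^2\|X\|^2}{T}\,,\label{tails}\\
\int_0^\delta|\theta_t|\,dt\leq\|v\|\,\big\|(1+XX^\dagger/\delta)^{-1/2}\,v\,(1+X^\dagger X/\delta)^{-1/2}\big\|\,,\label{small}
\end{gather}
with Hilbert-Schmidt norms throughout.

Let $\Pi_A$ and $\Pi_B$ project onto the kernels of the two reduced operators of $X$. The integral of $\theta_t$ over $[\delta,T]$ is continuous in $(X,v)$, and so is the right-hand side of \eqref{small}. As $\delta\to0$, the latter tends to $\|v\|\,\|(\Pi_A\otimes\Pi_B)v\|$. It follows that $Q_X(v)$ is \emph{jointly continuous at every point $(X,v)$ with $(\Pi_A\otimes\Pi_B)v=0$}. The point $(\Psi,\hat R\Psi)$ is of this type. Indeed, $\hat R=\hat R_A+\hat R_B$ is a sum of local quadratures, $\Pi_B$ annihilates $\hat R_A\Psi$, and $\Pi_A$ annihilates $\hat R_B\Psi$.

Next, any smooth real function $\varphi$ of $\zeta=\zeta_1+i\zeta_2$ obeys d'Alembert's identity
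\begin{equation}\label{dAl}
\varphi(1)+\varphi(-1)-\varphi(i)-\varphi(-i)=\frac12\int_\diamondsuit(\partial_1^2-\partial_2^2)\varphi\,d^2\zeta=2\re\int_\diamondsuit\partial_\zeta^2\varphi\,d^2\zeta\,,
\end{equation}
where $\diamondsuit$ is the square $|\zeta_1|+|\zeta_2|\leq1$, of area two. It follows by integrating in the variables $\zeta_1\pm\zeta_2$. We keep the names $u,v$ for the images $\hat U\ket{u,0}$ and $\hat U\ket{v,0}$, and apply \eqref{dAl} to
\begin{equation}
\varphi_t(\zeta)=\ln\det(1+XX^\dagger/t)\,,\qquad X=u+\zeta v\,.
\end{equation}
This function is smooth for every $t>0$. Since $\partial_\zeta X=v$ and $\partial_\zeta X^\dagger=0$, it satisfies $\partial_\zeta^2\varphi_t=-\theta_t(X,v)$. Integrating eigenvalue by eigenvalue, we also have
\begin{equation}
\int_0^T\ln\det(1+XX^\dagger/t)\,dt=E(X)+\|X\|^2(1+\ln T)+O(\|X\|^4/T)\,.
\end{equation}
At the four corners of $\diamondsuit$ the entropies are finite, and the terms containing $\|X\|^2$ cancel by the parallelogram law. By \eqref{tails} we may exchange the integrations and let $T\to\infty$, which gives the exact relation
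\begin{equation}\label{four}
E(u+v)+E(u-v)-E(u+iv)-E(u-iv)=-2\re\int_\diamondsuit Q_{u+\zeta v}(v)\,d^2\zeta\,.
\end{equation}

On the left-hand side, $E(u\pm iv)=S_\Phi(\psi)$ and $E(u\pm v)=2\omega_\pm[S_\Phi(\psi_\pm)-\ln2\omega_\pm]$, where $\sum_\pm\omega_\pm\ln2\omega_\pm=o(\varepsilon^2)$. On the right-hand side, $\varepsilon^{-2}Q_{u+\zeta v}(v)$ is bounded by $\|\hat R\Psi\|^2$ and tends to $Q_\Psi(\hat R\Psi)$ for each $\zeta$. Dominated convergence now yields
\begin{equation}\label{dS}
\sum_\pm\omega_\pm S_\Phi(\psi_\pm)=S_\Phi(\psi)-2\varepsilon^2\re Q_\Psi(\hat R\Psi)+o(\varepsilon^2)\,.
\end{equation}

\subsection{A Lower Bound on the Loss of Entropy}

We now add up the losses of entropy caused by measuring each of the $2N$ quadratures, and show that
\begin{equation}\label{key}
\sum_{\mu=1}^{2N}\re Q_\Psi(\hat z_\mu\Psi)\geq2\Tr(\bK_-\bD)
\end{equation}
holds for every centred pure state $\psi$.

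Each auxiliary mode is in its vacuum, so that $\hat p\Psi=i\hat q\Psi$ and $Q_\Psi(\hat q\Psi)+Q_\Psi(\hat p\Psi)=0$. We may therefore extend the sum in \eqref{key} to the auxiliary quadratures. It then is the trace of a real quadratic form, which is unchanged by the orthogonal transformation to the operators \eqref{xieta} and the quadratures of the unpaired modes.

Let $\hat a$ and $\hat b$ be quadratures of $A$ and $B$, respectively. The Schmidt vectors of $\Psi$ lie in their domains, and $a_{ln}=\bra l\hat a\ket n$ and $b_{ln}=\bra n\hat b\ket l$ are Hermitian matrices. The vector $(\hat a\pm\hat b)\Psi$ has the components $a_{ln}s_n\pm b_{ln}s_l$. Suppressing the indices of
\begin{equation}
x=\ln\frac{s_l}{s_n}\,,\qquad \alpha=|a_{ln}|^2+|b_{ln}|^2\,,\qquad \beta=2\re\left(a_{ln}\overline{b_{ln}}\right),
\end{equation}
we obtain
\begin{align}
\re Q_\Psi\big((\hat a\pm\hat b)\Psi\big)&=\sum_{l,n}s_ls_n\,\chi(x)\,(\alpha\pm\beta\cosh x)\,,\label{Qab}\\
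\big\|(\hat a\pm\hat b)\Psi\big\|^2&=\sum_{l,n}s_ls_n\,(\alpha\cosh x\pm\beta)+c_\perp\,,\label{Nab}
\end{align}
where $c_\perp=\|\Pi_A\hat a\Psi\|^2+\|\Pi_B\hat b\Psi\|^2\geq0$. All sums converge absolutely, because $|\beta|\leq\alpha$ and $\sum s_ls_n\alpha\cosh x\leq\av{\hat a^2}+\av{\hat b^2}$.

Setting $\hat a=0$ or $\hat b=0$ in \eqref{Qab} shows that the unpaired modes make non-negative contributions to \eqref{key}. For the operators \eqref{xieta}, Equations \eqref{ry}, \eqref{Qab} and \eqref{Nab} give
\begin{align}
\sinh y\;\re\left[Q_\Psi(\hat\xi\Psi)+Q_\Psi(\hat\eta\Psi)\right]&=\sum_{l,n}s_ls_n\,\chi(x)\,(\alpha\cosh y-\beta\cosh x)\,,\\
\sinh y\;\av{\hat\eta^2-\hat\xi^2}&=\sum_{l,n}s_ls_n\,(\beta\cosh y-\alpha\cosh x)-c_\perp\,.
\end{align}
Subtract $\chi(y)$ times the second line from the first. Apart from the term $\chi(y)c_\perp\geq0$, the result is a sum in which $s_ls_n$ multiplies
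\begin{equation}
(\alpha-\beta)\big[\chi(x)\cosh x+\chi(y)\cosh y\big]+\alpha\,\big[\chi(x)-\chi(y)\big]\big[\cosh y-\cosh x\big]\,.
\end{equation}
The first term is non-negative since $\beta\leq\alpha$. So is the second, since $\chi(x)$ decreases and $\cosh x$ increases with $|x|$. Hence
\begin{equation}
\re\left[Q_\Psi(\hat\xi\Psi)+Q_\Psi(\hat\eta\Psi)\right]\geq\chi(y)\,\av{\hat\eta^2-\hat\xi^2}\,.
\end{equation}
Summing these inequalities and using \eqref{KD} proves \eqref{key}.

\subsection{The Minimum Is Gaussian}

Suppose that $\bF>0$. Choose any solution $\bG$ of the consistency conditions, and use coordinates in which $\bG=\bI/2$. Let $\psi$ be any centred pure state which minimises $J$; one exists by Section~\ref{sec:func}. Then $\sum_\pm\omega_\pm J(\psi_\pm)\geq J(\psi)$ for every $\hat R$ and $\varepsilon$. We insert \eqref{dC} and \eqref{dS}, divide by $\varepsilon^2$, let $\varepsilon\to0$, and sum over $\hat R=\hat z_1,\ldots,\hat z_{2N}$. With \eqref{key} for each channel, followed by \eqref{CC}, we find
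\begin{equation}
\Tr\bF-4\Tr(\bF\bC^2)\geq4\sum_jw_j\Tr\big((\bK_j)_-\bD\big)=-4\Tr(\bF_-\bD)\,.
\end{equation}
Substituting $\bC=\bI/2+\bD$ turns this into
\begin{equation}
\Tr(\bF_+\bD)+\Tr(\bD\bF\bD)\leq0\,.
\end{equation}
The matrix $\bF_+$ is positive definite and commutes with $\bO$. The vacuum is thus the ground state of $\bz^\top\bF_+\bz$, which means that $\Tr(\bF_+\bD)\geq0$. Consequently $\bD=0$, and $\psi$ is the vacuum $\ket{\bG}$. Since $\bG$ and $\psi$ were chosen independently, both are unique.

The conditions \eqref{CC} do not change if a multiple of $\bI$ is added to $\bF$. If only $\bF\geq0$ holds, we apply the argument to $\bF+\delta\bI$ and let $\delta\to0$, so a solution is still a global minimum. Applying this conclusion to $\bF-f_0\bI$, where $f_0$ is the smallest eigenvalue of $\bF$, gives $J(\rho)-J(\bG)\geq f_0(\Tr\bC(\rho)-N)$. For a centred state, $\Tr\bC(\rho)-N$ is twice the mean excitation number. Returning to the original coordinates, we have proved the following.

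\medskip\noindent\textbf{Result 1.} \emph{Every solution $\bG\in\cG$ of the consistency conditions minimises the functional \eqref{J} among all states. More precisely, each centred state obeys}
\begin{equation}
J(\rho)\geq J(\bG)+2f_0\left(1-\bra{\bG}\rho\ket{\bG}\right),
\end{equation}
\emph{where $f_0\geq0$ is the smallest eigenvalue of $2\bG^{1/2}\bF\bG^{1/2}$. If $\bF>0$, there is exactly one solution, and its translates are the only minimisers.}

\subsection{One Gaussian State for All Functionals}\label{sec:one}

The state found in Result~1 depends on $\bF$ and on the weights. We now construct a Gaussian state which competes with a given state for all functionals at once. It takes no extra work to consider an \emph{ensemble}, i.e., a probability measure on states for which the average of $\Tr\bC$ is finite. A bar will denote the average over the ensemble.

Fix channels $\Phi_1,\ldots,\Phi_m$ and write $\vec x=(\bC,S_1,\ldots,S_m)$. The parameters $\vec\lambda=(\bF,w_1,\ldots,w_m)$ of \eqref{J} form a cone $\cK$, which is self-dual for the scalar product given by $J=\vec\lambda\cdot\vec x$. Let $\vec e=(\bI,1,\ldots,1)$, and let $\vec x_0$ be the average of $\vec x$ over the ensemble. For $\vec\lambda\in\vec e+\cK$, Result~1 provides a unique minimiser $\bG_{\vec\lambda}$ and shows that
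\begin{equation}
\Gamma(\vec\lambda)=\min_{\bG\in\cG}\ \vec\lambda\cdot\left(\vec x(\bG)-\vec x_0\right)\leq0\,.
\end{equation}
As a minimum of linear functions, $\Gamma$ is upper semicontinuous. For $\delta>0$, the function $\Gamma(\vec\lambda)-\delta\,\vec\lambda\cdot\vec e$ tends to $-\infty$ at infinity in $\vec e+\cK$, so it attains its maximum at some point $\vec\lambda$ of this set. For all $\vec\mu\in\cK$ and $t>0$, we then have
\begin{equation}
t\,\delta\,\vec\mu\cdot\vec e\ \geq\ \Gamma(\vec\lambda+t\vec\mu)-\Gamma(\vec\lambda)\ \geq\ t\,\vec\mu\cdot\big(\vec x(\bG_{\vec\lambda+t\vec\mu})-\vec x_0\big)\,.
\end{equation}
The trace of $\bG_{\vec\lambda+t\vec\mu}$ is at most $(\vec\lambda+t\vec\mu)\cdot\vec x_0$, so these matrices stay bounded as $t\to0$. Each of their limit points minimises $\vec\lambda\cdot\vec x$ on $\cG$ and, by uniqueness, equals $\bG_{\vec\lambda}$. Thus $\vec\mu\cdot(\vec x_0+\delta\vec e-\vec x(\bG_{\vec\lambda}))\geq0$ for all $\vec\mu\in\cK$, which means that
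\begin{equation}
\bG_{\vec\lambda}\leq\overline{\bC}+\delta\bI\,,\qquad S_j(\bG_{\vec\lambda})\leq\overline{S_j}+\delta\,,\quad j=1,\ldots,m\,.
\end{equation}
A limit point as $\delta\to0$ satisfies these inequalities with $\delta=0$. Therefore, any finitely many of the compact sets $\{\bG\in\cG:\bG\leq\overline{\bC},\ S_\Phi(\bG)\leq\overline{S_\Phi}\}$ intersect. By compactness there is a matrix $\bG$ which lies in all of them.

The same $\bG$ also has smaller Shannon entropies. Given $\bP$, let the channel $\Phi_t$ transform $\bP\bz$ symplectically into $\hat q_1,\ldots,\hat q_k$, discard the other modes, and add independent Gaussian noise of variance $t$ to each of the $k$ momenta. For the input $\bG$, the output covariance matrix has the determinant $t^k\det(\bP\bG\bP^\top)(1+o(1))$. It exceeds a diagonal matrix with a fixed positive entry for each position and the entry $t$ for each momentum, so all its symplectic eigenvalues diverge as $t\to\infty$. Since $g(\nu)=\ln(e\nu)+o(1)$, Equation \eqref{hG} gives
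\begin{equation}\label{lim1}
S_{\Phi_t}(\bG)-\frac k2\ln\frac{et}{2\pi}\ \longrightarrow\ h_{\bP}(\bG)\,.
\end{equation}

For a general input we use Wehrl's inequality \cite{wehrl}: the entropy of a $k$-mode state is at most the Shannon entropy of its Husimi probability density minus $k\ln2\pi$. We base this density on coherent states with position variance $\tau$ and momentum variance $1/(4\tau)$. Its entropy is at most the sum of the entropies of its position and momentum marginals, and the latter is bounded by the Gaussian value. Thus
\begin{equation}\label{lim2}
S_{\Phi_t}(\rho)-\frac k2\ln\frac{et}{2\pi}\leq h^{\tau}_{\bP}(\rho)+\frac{k}{2t}\left(\frac1{4\tau}+c\,\Tr\bC(\rho)\right),
\end{equation}
where $c$ depends only on the symplectic transformation, and $h^\tau_{\bP}$ is the entropy of $\bP\bz$ after adding Gaussian noise of variance $\tau$. Averaging \eqref{lim2} and comparing with \eqref{lim1} gives $h_{\bP}(\bG)\leq\overline{h^\tau_{\bP}}$. As $\tau\to0$, the entropy $h^\tau_{\bP}$ decreases and stays above $h_{\bP}$. It converges to $h_{\bP}$ because the relative entropy with respect to a fixed Gaussian density is lower semicontinuous. Since $h^1_{\bP}$ is bounded above by a multiple of $1+\Tr\bC$, monotone convergence applies to the average. This completes the proof of our main result.

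\medskip\noindent\textbf{Result 2.} \emph{For every ensemble of states of $N$ continuous variables, and in particular for every single state, there is a pure Gaussian state $\bG$ such that}
\begin{equation}\label{main}
\bG\leq\overline{\bC}\,,\qquad S_\Phi(\bG)\leq\overline{S_\Phi}\,,\qquad h_{\bP}(\bG)\leq\overline{h_{\bP}}
\end{equation}
\emph{hold simultaneously for all Gaussian channels $\Phi$ and all sets of commuting quadratures $\bP\bz$.}

\section{Inequalities with Several Entropies}\label{sec:ineq}

From now on, each of $S_1,\ldots,S_m$ may be an entropy of either kind. If a function $f$ is non-decreasing in every argument, with the matrix order for $\bC$, then Result~2 implies the sharp uncertainty relation
\begin{equation}\label{general}
f\big(\bC(\rho),S_1(\rho),\ldots,S_m(\rho)\big)\geq\inf_{\bG\in\cG}f\big(\bG,S_1(\bG),\ldots,S_m(\bG)\big)\,.
\end{equation}
No smoothness or convexity is required of $f$. We work out two families of examples.

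\subsection{Inequalities for Quadrature Entropies}

For arbitrary weights $w_j\geq0$, Equations \eqref{hG} and \eqref{general} give the sharp bound
\begin{equation}
\sum_jw_j\,h_{\bP_j}(\rho)\geq\inf_{\bG\in\cG}\ \frac12\sum_jw_j\ln\det\left(2\pi e\,\bP_j\bG\bP_j^\top\right).
\end{equation}
Suppose that each $\bP_j$ has $k_j$ orthonormal rows, and put $\bM=\sum_jw_j\bP_j^\top\bP_j$. For $\bG=e^{\bY}/2$, we have
\begin{equation}\label{jensen}
\ln\det\left(\bP_je^{\bY}\bP_j^\top\right)\geq\Tr\left(\bP_j^\top\bP_j\bY\right).
\end{equation}
To see this, rotate the rows so that the matrix on the left is diagonal, and apply Jensen's inequality $\ln(\br^\top e^{\bY}\br)\geq\br^\top\bY\br$ to each row $\br^\top$. The weighted sum of the right-hand sides is $\Tr(\bM_-\bY)$. Moreover, \eqref{jensen} is an equality to first order in $\bY$. We conclude that
\begin{equation}\label{frame}
\sum_jw_j\,h_{\bP_j}(\rho)\geq\frac12\Big(\sum_jw_jk_j\Big)\ln(\pi e)
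\end{equation}
\emph{holds for all states if and only if $\bM$ commutes with $\bO$}. Coherent states saturate the inequality.

For one variable and the quadratures $\hat x_\vartheta=\hat q\cos\vartheta+\hat p\sin\vartheta$, the condition reads $\sum_jw_je^{2i\vartheta_j}=0$. Position and momentum satisfy it, which reproduces the bound of \cite{BBM}. So do the vertices of any regular polygon, and hence
\begin{equation}\label{polygon}
\frac2m\sum_{j=1}^mh\big(\hat x_{2\pi j/m}\big)\geq\ln(\pi e)\,,\qquad m\geq3\,.
\end{equation}
This proves the conjecture of \cite{KW18} for all $m$ and all states with finite second moments.

For any three quadratures of one variable with $[\hat r_j,\hat r_l]=iA_{jl}\neq0$, $j\neq l$, the sharp bound is
\begin{equation}\label{triple}
h(\hat r_1)+h(\hat r_2)+h(\hat r_3)\geq\frac32\ln\frac{2\pi e}{\sqrt3}+\frac12\ln|A_{12}A_{23}A_{31}|\,.
\end{equation}
Indeed, both sides change by the same amount if a quadrature is rescaled. We may thus assume that $\hat r_1+\hat r_2+\hat r_3=0$ and $|A_{12}|=\sqrt3/2$. A symplectic transformation then reduces \eqref{triple} to \eqref{polygon} with $m=3$. Since $h(\hat r)\leq\frac12\ln(2\pi e\,\Delta^2r)$, inequality \eqref{triple} strengthens the triple relation $\Delta q\,\Delta p\,\Delta(q+p)\geq3^{-3/4}$ of \cite{KW14}.

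\subsection{Inequalities for Multi-Partite Entanglement}

Let $A_1,\ldots,A_m$ be arbitrary, possibly overlapping, groups of modes, and let $w_j\geq0$. Consider the convex roof
\begin{equation}
E_w(\rho)=\inf\ \sum_jw_j\,\overline{S(\psi_{A_j})}\,,
\end{equation}
where the infimum runs over all ensembles of pure states with average $\rho$. If the groups form a partition and the weights are equal, this is the multi-partite entanglement of formation \cite{szalay,onoe}, up to normalisation.

Every such ensemble satisfies $\overline{\bC}\leq\bC(\rho)$, so Result~2 gives
\begin{equation}\label{eof}
E_w(\rho)\geq\min_{\bG\in\cG,\ \bG\leq\bC(\rho)}\ \sum_jw_j\,S(\bG_{A_j})\,.
\end{equation}
A Gaussian state is a mixture of translates of $\ket{\bG}$ whenever $\bG\leq\bC(\rho)$. Therefore \emph{equality holds in \eqref{eof} for every Gaussian state}. The case $m=1$ is the Gaussian optimality theorem of \cite{GA}.

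To obtain a bound in closed form, let each of $N\geq2$ parties hold one mode, and write $E$ for $E_w$ with $w_j=1/N$. Following van Loock and Furusawa \cite{vLF}, we consider the total momentum and the relative positions, and set
\begin{equation}
a=\frac1N\,\Delta^2\Big(\sum_jp_j\Big)\,,\qquad b=\frac{1}{N(N-1)}\sum_{j<l}\Delta^2(q_j-q_l)\,,\qquad d=2\sqrt{ab}\,.
\end{equation}
We will show that every state with $d\leq1$ obeys
\begin{equation}\label{ghz}
E(\rho)\geq e_N(d)\equiv g\left(\frac12\sqrt{1+\frac{N-1}{N^2}\Big(\frac1d-d\Big)^2}\,\right).
\end{equation}
For $N=2$ this is the bound of \cite{giedke}.

Extend $e_N$ by zero to $d>1$. The resulting function is convex and non-increasing. To check this, put $\kappa=2\sqrt{N-1}/N\leq1$, and write $e_N=g(\frac12\cosh2r)$ with $\sinh2r=\kappa\sinh t$ and $t=\max(0,-\ln d)$. By \eqref{ry}, the derivative of $e_N$ with respect to $2r$ is $\chi(y)$, which is positive and increases with $r$. The derivative of $2r$ with respect to $t$ is $[1-(1-\kappa^2)/\cosh^22r]^{1/2}$, which is also positive and non-decreasing. Finally, $t$ is convex and non-increasing in $d$.

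Now apply Result~1 to $J=\mu(a+b)+\delta\Tr\bC+N^{-1}\sum_jS(\rho_{A_j})$, with $\mu\geq0$ and $\delta>0$. Being unique, the minimiser is invariant under permutations of the parties and under the reversal of all momenta. It therefore has no position-momentum covariances, and its two diagonal blocks are
\begin{equation}\label{sym}
\bG_{qq}=\frac{1}{4a'}\,\mathbf{\Pi}+b'\,(\bI-\mathbf{\Pi})\,,\qquad \bG_{pp}=a'\,\mathbf{\Pi}+\frac1{4b'}\,(\bI-\mathbf{\Pi})\,,
\end{equation}
where $\mathbf{\Pi}$ projects onto $(1,\ldots,1)^\top$, and $a',b'$ are its values of $a,b$. The product of the diagonal elements of these blocks is the squared symplectic eigenvalue of one party. It equals $\frac14[1+(N-1)N^{-2}(1/d'-d')^2]$, with $d'=2\sqrt{a'b'}\leq a'+b'$. Letting $\delta\to0$ and averaging over an ensemble, we find
\begin{equation}
\mu(a+b)+E(\rho)\geq\inf_{d'>0}\left[\mu d'+e_N(d')\right].
\end{equation}
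Squeezing all modes equally leaves $E$ and $d$ unchanged, and allows us to take $a=b=d/2$. The choice $\mu=-e_N'(d)$ then proves \eqref{ghz}.

Equality holds in \eqref{ghz} for every permutation-invariant Gaussian state with $d\leq1$ and without position-momentum covariances. By Heisenberg's relation, its covariance matrix is at least the matrix \eqref{sym} with $a'=a$ and $b'=b$.

For $N\geq3$, the bound cannot be obtained by adding the entanglements of formation across the $N$ cuts. Take a symmetric Gaussian state of the kind just described, with $a=b=d/2$ and $\kappa<d<1$. Consider also a product of squeezed states, in which the first mode has position variance $1/(2\sqrt{N-1})$, the normalised centre-of-mass mode of the other parties has $\sqrt{N-1}/2$, and their $N-2$ relative modes have $\kappa/2$. In this product state, the normalised total momentum and orthonormal relative positions have the covariance matrix $(\kappa/2)\bI<(d/2)\bI$. If the conjugate variances of the symmetric state are large enough, it is thus a mixture of translates of the product state. By symmetry, \emph{each} party is then separable from the rest, although $E=e_N(d)>0$.

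\section{The Uncertainty Region of Moments and Entropies}\label{sec:region}

We now enlarge the space of second moments considered in \cite{KW16} by one coordinate $\sigma_j$ for each of the entropies $S_1,\ldots,S_m$. The \emph{uncertainty region} $\cU$ is the closure of the set of points $(\bC,\vec\sigma)$ for which some state has the covariance matrix $\bC$ and entropies $S_j\leq\sigma_j$. We will show that
\begin{equation}\label{region}
\cU=\left\{(\bC,\vec\sigma):\ \bG\leq\bC\ \text{ and }\ S_j(\bG)\leq\sigma_j\,,\ j=1,\ldots,m,\ \text{ for some }\bG\in\cG\right\}.
\end{equation}

\subsection{Any Number of Continuous Variables}

\subsubsection{Pure States Are Dense in the Region}

The right-hand side of \eqref{region} is closed, since bounded closed subsets of $\cG$ are compact. It contains $\cU$ by Result~2.

For the converse, write $\bC-\bG=\sum_i\mathbf{d}_i\mathbf{d}_i^\top$ with non-zero orthogonal vectors $\mathbf{d}_i$. Denoting translations by $\hat T$, consider the pure states
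\begin{equation}
\ket{\psi_\delta}\propto\ket{\bG}+\delta\sum_i\hat T(\mathbf{d}_i/\delta)\ket{\bG}\,.
\end{equation}
Matrix elements of polynomials in $\bz$ between different terms vanish faster than any power of $\delta$. As $\delta\to0$, the first moments therefore tend to zero and the covariance matrix tends to $\bC$. At the same time, $\ket{\psi_\delta}\to\ket{\bG}$ in norm.

Von Neumann entropies are continuous on sets of bounded oscillator energy \cite{winter}, so that $S_\Phi(\psi_\delta)\to S_\Phi(\bG)$. For Shannon entropies we have $\limsup h_{\bP}(\psi_\delta)\leq h_{\bP}(\bG)$. This follows from the lower semicontinuity of the relative entropy with respect to a density proportional to $e^{-|x|}$, since the mean of $|x|$ converges when the second moments are bounded. Equation \eqref{region} is thus proved, and pure states suffice to generate the region.

As a consequence, we can drop the monotonicity in $\bC$ assumed in \eqref{general}. For every continuous function $f$ which is non-decreasing in the entropies,
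\begin{equation}
\inf_\rho f\big(\bC(\rho),S_1(\rho),\ldots,S_m(\rho)\big)=\inf_{\bG\in\cG,\ \bC\geq\bG}f\big(\bC,S_1(\bG),\ldots,S_m(\bG)\big)\,.
\end{equation}

\subsubsection{The Region Is Convex}

Take two points of $\cU$, with associated Gaussian states $\bG_1$ and $\bG_2$ as in \eqref{region}. Apply Result~2 to the ensemble which contains these states with probabilities $t$ and $1-t$. The resulting state $\bG$ shows that the corresponding convex combination of the two points belongs to $\cU$.

\subsubsection{The Extreme Points Are the Pure Gaussian States}

In the notation of Section~\ref{sec:one}, each point of $\cU$ has the form $\vec x(\bG)+\vec\mu$ with $\vec\mu\in\cK$. If $\vec\mu\neq0$, it is the midpoint of $\vec x(\bG)$ and $\vec x(\bG)+2\vec\mu$, and hence not extreme.

Conversely, suppose that $\vec x(\bG)$ is the midpoint of two points $(\bC_i,\vec\sigma_i)$ with associated states $\bG_i$, and use coordinates in which $\bG=\bI/2$. We have $N\leq\Tr\bG_i\leq\Tr\bC_i$, while the mean of the two traces $\Tr\bC_i$ is $N$. This forces $\bC_i=\bG_i=\bI/2$. The components of $\vec\sigma_i$ are then at least $S_j(\bG)$ and have the mean $S_j(\bG)$, so both points equal $\vec x(\bG)$.

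The extreme points of $\cU$ are thus in one-to-one correspondence with $\cG$. For $m=0$ and $N>1$, the correspondence between pure Gaussian states and \emph{boundary} points stated in \cite{KW16} must be read in this sense. The product of a vacuum and a thermal state, for example, lies on the boundary without being extreme.

\subsection{One Continuous Variable}

For $N=1$, Result~2 can be pictured in the phase plane. Assign to each quadrature $\br^\top\bz$ its entropic width $\ell(\br)=e^{h(\br^\top\bz)}/\sqrt{\pi e}$, and intersect the corresponding strips:
\begin{equation}
\mathcal{E}_\rho=\left\{\mathbf{z}\in\mathbb{R}^2:\ |\br^\top\mathbf{z}|\leq\ell(\br)\ \text{ for all }\br\neq0\right\}.
\end{equation}
By \eqref{main}, and because Gaussian densities maximise the entropy at fixed variance, we have $2\,\br^\top\bG\br\leq\ell(\br)^2\leq2\,\br^\top\bC\br$. The convex set $\mathcal{E}_\rho$ therefore contains the ellipse $\mathbf{z}^\top\bG^{-1}\mathbf{z}\leq2$ and is contained in the ellipse $\mathbf{z}^\top\bC^{-1}\mathbf{z}\leq2$. Comparing areas gives
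\begin{equation}
\pi\leq\operatorname{area}\mathcal{E}_\rho\leq2\pi\sqrt{\det\bC}\,.
\end{equation}
The first inequality involves only entropies, and it implies the Robertson-Schr\"odinger relation $\det\bC\geq1/4$. It is invariant under symplectic transformations and saturated by all pure Gaussian states. An entropic relation with the last property was sought, in a different form, in \cite{HJC}.

\section{Conclusions}\label{sec:concl}

We have extended the variational approach to preparational uncertainty from second moments to functionals which also contain any number of entropies. The consistency conditions keep their form, with one additional matrix for each entropy, and each of their solutions is a global minimum. Every state is outperformed or matched by a single pure Gaussian state with respect to all variances, all quadrature entropies and all Gaussian channels.

This property determines the uncertainty region of moments and entropies. It proves the entropic inequality for regular polygons conjectured in \cite{KW18}, and it extends the optimality of Gaussian decompositions from one cut \cite{GA} to any weighted family of cuts.

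Our proofs assume finite second moments and non-negative weights. They do not cover R\'enyi entropies \cite{GA2}, nor problems in which the entropy of the input is subtracted or held fixed \cite{GA,BM}. We do not know whether a version of Result~2 holds in which the Gaussian state is required to have the same entropy as the given state.

\end{document}
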